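# The Exact Subsampling Range for Asymptotic Normality of Random Forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confidence intervals for random forests rest on a central limit theorem of Wager (2014) and Wager and Athey (2018). It covers honest regular trees grown on subsamples of size $s=o(n/(\log n)^d)$, with $n$ training examples and $d$ features. We determine the exact range of this theorem. For $d\ge2$ and $s\to\infty$, predictions are asymptotically normal for all honest regular trees if and only if
$$s\,(\log n)^{d-1}\log\log n\,/\,n\to0 .$$
This equivalence holds for each admissible data distribution and each test point. In particular, $s=o(n)$ is not sufficient, and neither is $s=o(n/(\log n)^{d-1})$. Inside the range, the infinitesimal jackknife is consistent, and we prove a Berry–Esseen bound of optimal order.

## 1. Introduction

A random forest (Breiman, 2001) averages many regression trees, each grown on a resample of the data. Larger resamples give deeper trees and smaller bias, but they also give each observation more influence. How large can the resamples be before the normal approximation to the prediction breaks down? We answer this question for honest regular trees, the class on which most of the inferential theory is built.

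Let $Z_i=(X_i,Y_i)\in[0,1]^d\times\mathbb R$, $i=1,\dots,n$, be independent and identically distributed. Given a test point $x$ and a randomized tree $T$, the forest prediction is
$$\hat y_n=\mathbb E_*\big[T(x;Z_1^*,\dots,Z_s^*)\big].$$
Here $\mathbb E_*$ averages over subsamples of size $s=s(n)\le n$, drawn without replacement, and over the randomness of the tree.

Wager (2014) showed that $\hat y_n$ is asymptotically normal, with a consistently estimable variance, when $s\to\infty$ and $s(\log n)^d/n\to0$. One might hope that the logarithms come only from the proof. Failing that, one might guess that the right factor is $(\log n)^{d-1}$, which is the order of the number of points that can share a leaf with $x$. Both guesses are wrong. For $d\ge2$, the exact factor is $(\log n)^{d-1}\log\log n$.

Sufficiency follows from a sharper bound on the Hájek projection of a tree. Most of the work goes into necessity, for which we construct regular trees that attain this bound.

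### 1.1 Related Work

The closest results are those of Wager (2014) and Wager and Athey (2018). The second paper contains the proofs, keeps the factor $(\log n)^d$, and also controls the bias. Mentch and Hooker (2016) treat general ensembles with $s=o(\sqrt n)$.

Peng, Coleman and Mentch (2022) prove limit theorems and Berry–Esseen bounds in terms of the ratio between the variance of the base learner and that of its Hájek projection. For non-adaptive trees they bound this ratio by $O((\log s)^{2d-2})$, which already gives the range $s=o(n)$ when $d=1$. Peng, Mentch and Stefanski (2021) and Juergens (2025) study jackknife variance estimates when the projection dominates. Our passage from trees to forests follows this line of work. We know of no earlier matching necessary condition for $d\ge2$.

Lin and Jeon (2006) introduced the potential nearest neighbor view of forests that underlies our bounds. Shi et al. (2024) use it to obtain Gaussian approximations for forests without subsampling. With a single feature, Chetverikov, Shaikh and Wilhelm (2026) show that deep bootstrap forests are inconsistent.

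The iterated logarithm has a geometric origin. Among $s$ random points, the largest empty box with a prescribed corner has volume of order $(\log\log s)/s$. This phenomenon is known from work on the Pareto frontier (Fill and Naiman, 2020; Fill, Naiman and Sun, 2024). We show that a regular tree can find and exploit such boxes, even when it has no control over its splitting variables.

## 2. The Distribution of Forest Predictions

Write $P$ for the law of $X$, $\mu(z)=\mathbb E[Y\mid X=z]$, and $\varepsilon_i=Y_i-\mu(X_i)$. We assume throughout that:

* $P$ has a density $f$ that is bounded away from zero and infinity;
* $\mu$ is Lipschitz;
* $\operatorname{Var}(Y\mid X=z)$ is bounded away from zero for $z$ near $x$;
* $\sup_z\mathbb E[|Y|^q\mid X=z]<\infty$ for some $q\in(2,4]$.

The hypotheses of Wager (2014, Theorem 1) imply these with $q=4$.

### 2.1 The Variance Estimate

Let $N_i^*$ indicate whether $Z_i$ is in the subsample. The infinitesimal jackknife of Efron (2014), applied to forests by Wager, Hastie and Efron (2014), is
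$$\widehat V_{IJ}=\sum_{i=1}^n\operatorname{Cov}_*\big(T(x;Z_1^*,\dots,Z_s^*),\,N_i^*\big)^2 .$$
Its target is $\sigma_n^2=\operatorname{Var}(\hat y_n)$.

### 2.2 Main Results

Define
$$\Lambda(s)=\begin{cases}1,&d=1,\\ (\log s)^{d-1}\log\log s,&d\ge2,\end{cases}\qquad\qquad \rho_n=\frac{s\,\Lambda(s)}n .$$
By considering $s\le\sqrt n$ and $s>\sqrt n$ separately, we see that $\rho_n\to0$ if and only if $s\Lambda(n)/n\to0$. Honest regular trees are defined in Section 2.3.

**Theorem 1.** *Fix a data distribution and a test point as above, and let $s(n)\to\infty$.*

*(i) If $\rho_n\to0$, then for every honest regular tree $\hat y_n\to_p\mu(x)$, $\sigma_n\to0$,*
$$\frac{\hat y_n-\mathbb E\hat y_n}{\sigma_n}\Rightarrow\mathcal N(0,1)\qquad\text{and}\qquad\frac{\widehat V_{IJ}}{\sigma_n^2}\to_p1 .$$

*(ii) If $\rho_n\not\to0$ and $d\ge2$, there is an honest regular tree for which $(\hat y_n-u_n)/b_n\Rightarrow\mathcal N(0,1)$ fails for all deterministic sequences $u_n$ and $b_n>0$. If also $s/n\to0$, then for the same tree $\widehat V_{IJ}/b_n^2\to_p1$ fails for all such $b_n$.*

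*(iii) If $\rho_n\not\to0$ and $d=1$, no honest regular tree gives a consistent forest.*

The tree in (ii) has one point per leaf, never uses labels to split, and draws each splitting variable uniformly at random. Its thresholds are tailored to $x$, $P$ and the sequence $s(n)$.

The quantity $\rho_n$ also determines the worst-case accuracy of the normal approximation. Let $\mathrm{Kol}_n$ be the Kolmogorov distance between the law of $(\hat y_n-\mathbb E\hat y_n)/\sigma_n$ and $\mathcal N(0,1)$.

**Theorem 2.** *Suppose $q=4$. For every honest regular tree, if $s$ is large and $\rho_n\le1/2$, then*
$$\mathrm{Kol}_n+\mathbb E\big|\widehat V_{IJ}/\sigma_n^2-1\big|\le C\sqrt{\rho_n}.$$
*Conversely, let $d\ge2$, and let $Y$ be bounded and independent of $X$, with nonzero third central moment. There is an honest regular tree such that $\mathrm{Kol}_n\ge c\sqrt{\rho_n}$ for all large $n$, whenever $s\to\infty$ and $\rho_n\to0$.*

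Here and below, $c$ and $C$ are positive constants that may change from line to line. They depend on the data distribution, on $x$, and on the constants in Definition 2. Inequalities are asserted for sufficiently large $s$.

**Remark: Bias.** The proofs give $|\mathbb E\hat y_n-\mu(x)|\le Cs^{-c}$ and $\sigma_n^2\ge cs/(n\Lambda(s))$. As in Wager and Athey (2018), part (i) may therefore be centered at $\mu(x)$ when $s\ge n^{1-c'}$, for a suitable $c'>0$.

### 2.3 The Class of Trees

A tree is a rule that, for each $s$, recursively partitions the feature space by axis-aligned splits. It uses $Z_1,\dots,Z_s$ and independent auxiliary randomness $\omega$. We include in $\omega$ a uniformly random reordering of the inputs.

We use honesty in the operational form of Wager and Athey (2018), which is also the way Wager (2014) proposes to enforce it.

**Definition 1.** A tree is *honest* if $\omega$ determines a set $\mathcal P\subseteq\{1,\dots,s\}$ of at least $s/2$ prediction points, and the partition depends only on $\omega$, the features, and the labels outside $\mathcal P$.

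**Definition 2.** The tree is *regular* if the following hold with constants $\pi,\gamma>0$ and $k\ge1$ that do not depend on $s$.

* (A) Whenever a node is split, each variable is chosen with probability at least $\pi$, conditionally on the splits above that node.
* (B) Each child receives at least a fraction $\gamma$ of the points of its parent. One may count either all points throughout, or only prediction points throughout.
* (C) Each leaf holds between $1$ and $k$ prediction points, and predicts the mean of their labels.

Wager (2014) takes $k=1$. Our counterexamples have $k=1$, $\pi=1/d$ and $\mathcal P=\{1,\dots,s\}$, with $\gamma$ depending only on $d$, $f$ and $x$.

## 3. Theoretical Development

We first bound the first-order effect of an observation on a tree, and then transfer this bound to the forest. All proofs are in the Appendix.

### 3.1 The Incrementality of Honest Trees

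Let $L(x)$ be the leaf containing $x$. Write $T=\sum_{i\le s}S_iY_i$, where $S_i$ is the weight of point $i$ in the prediction at $x$, and put
$$p(z)=\mathbb E[S_1\mid X_1=z].$$
Then $0\le p\le1$ and, by exchangeability, $\int p\,dP=1/s$. The first lemma is a version of the localization results of Meinshausen (2006) and Wager and Athey (2018).

**Lemma 3.** *For an honest regular tree, $\mathbb E[\operatorname{diam}L(x)]\le Cs^{-c}$.*

The next lemma says that $p$ cannot be spread too thinly.

**Lemma 4.** *For an honest regular tree, $\int p^2\,dP\ge c/(s\Lambda(s))$.*

Let $g(Z_1)=\mathbb E[T\mid Z_1]-\mathbb ET$ and $\zeta=\mathbb Eg(Z_1)^2$. The Hájek projection of $T$ has variance $s\zeta$.

**Theorem 5.** *For an honest regular tree, $g(Z_1)=p(X_1)\varepsilon_1+h(Z_1)$, where $\mathbb Eh=0$ and $\mathbb Eh^2\le Cs^{-1-c}$. Moreover,*
$$\zeta\asymp\int p^2dP,\qquad \mathbb E|g|^q\le C\zeta,\qquad \mathbb E|T|^q\le C,\qquad|\mathbb ET-\mu(x)|\le Cs^{-c}.$$
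*In particular, $s\zeta/\operatorname{Var}(T)\ge c/\Lambda(s)$.*

In the terminology of Wager (2014), every honest regular tree is $c/\Lambda(s)$-incremental.

### 3.2 From Trees to Forests

Let $\alpha=s/n$, $\bar T=\mathbb E_\omega T$ and $\tau^2=\operatorname{Var}(\bar T)$. The ANOVA decomposition of Efron and Stein (1981) approximates both the forest and its variance estimate.

**Lemma 6.** *We have $\hat y_n-\mathbb E\hat y_n=\alpha\sum_{i\le n}g(Z_i)+\Delta$, where the two terms are uncorrelated, $\mathbb E\Delta^2\le\alpha^2\tau^2$, and $\sigma_n^2\le\alpha\tau^2$. If $\alpha\le1/2$ and $\Delta_i=\mathbb E[\Delta\mid Z_l,\ l\ne i]$, then*
$$\sum_i\mathbb E(\Delta-\Delta_i)^2\le2\alpha^2\tau^2,\qquad \mathbb E\bigg(\widehat V_{IJ}^{1/2}-\alpha\Big(\sum_ig(Z_i)^2\Big)^{1/2}\bigg)^2\le2\alpha^2\tau^2 .$$

These results yield Theorem 1(i) and the upper bound in Theorem 2. For a particular tree, the argument needs only $n\int p^2dP\to\infty$, and Lemma 4 guarantees this when $\rho_n\to0$.

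## 4. Trees that Attain the Threshold

Assume $d\ge2$. We first build a tree that attains the bound in Lemma 4. We then modify it to favor a few observations, whose contribution is large enough to destroy normality.

For each $j$ with $x_j>0$, replace the coordinate $z_j$ by $(x_j-z_j)/x_j$. The test point becomes $0$, and the feature space becomes $\prod_j[-l_j,1]$ with $l_j\ge0$. The density is still bounded above and below. The original split $\{z_j\le x_j\}$ becomes a split at $0$ that keeps the test point on the nonnegative side.

All trees in this section draw their splitting variables independently and uniformly. Each leaf holds one point, and we call the point in $L(0)$ the *selected point*.

### 4.1 Steering a Regular Tree

Set $\theta=d^2+3$, $M=2d\theta$ and $t_*=M\lceil\log_2s\rceil$. A *target* is a vector $a\in[(\log_2s)/(3d),\,\log_2s]^d$. With it we associate
$$B_a=\prod_j[0,2^{-a_j}],\qquad \nu_j=\frac{a_j}{t_*}\in\Big[\frac1{6dM},\frac1M\Big].$$
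Let $J_1,J_2,\dots$ be the independent uniform variables to be used along the path to $0$. Define
$$\kappa_j(0)=0,\qquad\kappa_j(t)=\min\big\{t\nu_j,\ \kappa_j(t-1)+\mathbf 1\{J_t=j\}\big\}.$$
The *plan for $a$* places split number $t\le t_*$ on variable $j=J_t$, at the threshold $2^{-\kappa_j(t)}$. The one exception is that the first split on a variable with $l_j>0$ is placed at $0$.

When $j$ is drawn, $\kappa_j$ increases by an amount in $[\nu_j,1]$. Each planned split is therefore either a split at $0$, or shortens a side by a factor between $2^{-2}$ and $2^{-\nu_j}$. Hence there is a constant $\gamma\in(0,1/8]$ such that both children of every planned split have at least a fraction $4\gamma$ of the $P$-measure of their parent.

The tree *steered toward $a$* follows the plan as long as the planned split leaves on each side at least one point and at least a fraction $\gamma$ of the points. If this condition is violated, we say that the plan *fails*. The tree uses median splits along the drawn variables off the path, after step $t_*$, and from the first failure onward. It stops when each leaf holds one point.

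This tree is honest and regular, even if the target is chosen by looking at the features.

**Lemma 7.** *Let $G_a=\max_j\{a_j-\kappa_j(t_*)\}$, which depends only on $a$ and $(J_t)$.*

*(a) We have $\mathbb P(G_a\ge r)\le d\,2^{-\theta r}$ for all $r$. If the plan succeeds and $G_a<\min_ja_j-1$, then $L(0)\subseteq2^{G_a}B_a$.*

*(b) For a fixed target with $\lambda=s|B_a|\ge1$, the plan fails with probability at most $Ce^{-c\lambda}$. The same bound holds conditionally on $X_1$.*

### 4.2 Spreading the Weights

Let $K=\log\log s$. Fix $C_0$ such that $cC_0\ge2d$, with $c$ as in Lemma 7(b). Choose the integer $\ell$ for which $s2^{-\ell}\in[C_0K,2C_0K)$, and consider the targets
$$\mathcal A=\Big\{a\in\mathbb Z^d:\ \sum_ja_j=\ell,\ \ \min_ja_j\ge\frac{\ell}{2d}\Big\}.$$
Then $|\mathcal A|\asymp(\log s)^{d-1}$, so $K|\mathcal A|\asymp\Lambda(s)$.

A uniformly random target would spread the selected point over $|\mathcal A|$ shapes. To gain the further factor $K$, we look for a target near which the points lie unusually far from the coordinate hyperplanes. The pattern we seek has several levels, so that it remains useful when the steering is imprecise.

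Let $R=\lceil\log_2K\rceil$, and let $\eta\in(0,1/2)$ be a small constant. Define
$$D=\bigcup_{r=0}^R\big\{w\in[0,2^{r+1}]^d:\ \min_iw_i\le\eta2^{-dr}\big\},\qquad A_0=(\eta/2,\eta]^d,$$
and, for $1\le r\le R$ and $1\le j\le d$,
$$A_{r,j}=\big\{w:\ w_j\in(2^{r-1},2^r],\ \ w_i\in(\eta2^{-dr-1},\eta2^{-dr}]\text{ for }i\ne j\big\}.$$
Let $\mathcal B$ be the family consisting of $A_0$ and the $A_{r,j}$. It contains $m=1+dR$ disjoint boxes, all inside $D$. Write $r(A)$ for the level of a box, with $r(A_0)=0$. The volumes satisfy
$$|D|\le\sum_{r\ge0}d\,\eta2^{-dr}2^{(r+1)(d-1)}=d2^d\eta,\qquad|A|\ge c_\eta2^{-d^2r(A)}.\tag{1}$$

For a set $A$, let $A^a=\{(2^{-a_1}w_1,\dots,2^{-a_d}w_d):w\in A\}$. For $A\subseteq[0,2^{R+1}]^d$ and $a\in\mathcal A$, we have $sP(A^a)\asymp K|A|$.

Let $E_a$ be the event that each $A^a$, $A\in\mathcal B$, contains exactly one of $X_1,\dots,X_s$, and that $D^a$ contains no others. On $E_a$ we call these $m$ points the *anchors* of $a$. Put
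$$U=\frac1{|\mathcal A|}\sum_{a\in\mathcal A}\frac{\mathbf 1(E_a)}{\mathbb P(E_a)} .$$
Two targets are *far apart* if $\|a-a'\|_\infty>K$.

**Lemma 8.** *For a sufficiently small fixed $\eta$, the following hold.*

*(a) On $E_a$, if $L(0)\subseteq2^{R+1}B_a$, then the selected point is an anchor of $a$.*

*(b) $\mathbb P(E_a)\ge(\log s)^{-1/2}$ for all $a\in\mathcal A$.*

*(c) If $a$ and $a'$ are far apart, then $A^a\cap D^{a'}=\emptyset$ for all $A\in\mathcal B$.*

*(d) $\mathbb P(U<1/2)\le Ce^{-cK}$.*

We now define the tree $T^0$. If $U\ge1/2$, it draws the target $a$ with probability $\mathbf 1(E_a)/(|\mathcal A|\,U\,\mathbb P(E_a))$. Otherwise it draws $a$ uniformly from $\mathcal A$. It then steers toward $a$, using variables $(J_t)$ that are independent of the data and of this draw.

**Theorem 9.** *The function $p=p^0$ associated with $T^0$ satisfies*
$$\int(p^0)^2\,dP\le\frac{C}{s\Lambda(s)} .$$
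*Moreover, the probability that two independent runs of $T^0$ on the same subsample select the same point tends to zero.*

Thus Lemma 4 is sharp for every admissible $P$ and $x$.

### 4.3 Favoring a Few Points

Let $\beta_0$ be a small constant, and let $\beta=\beta(s)\in[1/s,\beta_0]$. Choose the cube $Q=[0,\delta]^d$ with $P(Q)=\beta/s$.

The tree $T^\beta$ runs $T^0$ if no point of its subsample lies in $Q$. Otherwise it steers toward the target
$$a_1=\dots=a_d=\frac{\log_2(s/\lambda)}d,\qquad\text{where }\lambda=\beta^{-1/(2d^2)} .\tag{2}$$

**Lemma 10.** *For sufficiently small $\beta_0$, the tree $T^\beta$ satisfies*
$$p\ge\tfrac12\ \text{ on }Q,\qquad\int_{Q^c}p^2dP\le\frac C{s\Lambda(s)}+\frac{2\beta^2}s,\qquad\mathbb E\big(\bar T-\mu(x)\big)^2\le C\beta+o(1).$$
*The last bound also holds for $T^0$, with $\beta=0$.*

When $\beta=s/n\to0$, the number of training points in $Q$ is asymptotically Poisson with mean one, and each has a first-order effect of order $s/n$. The other points together contribute a standard deviation of order at most $(s/n)(\rho_n^{-1/2}+o(1))$. They can mask the Poisson term only if $\rho_n\to0$.

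## 5. Conclusion

For $d\ge2$, the central limit theorem for honest regular forests holds exactly in the range $s=o\big(n/((\log n)^{d-1}\log\log n)\big)$. With bounded conditional fourth moments, the worst-case error of the normal approximation inside this range has order $\sqrt{\rho_n}$.

The necessity statement concerns the whole class of trees at a given test point. A particular splitting algorithm may remain asymptotically normal for larger subsamples. Any proof of that must use more than honesty, balanced splits and uniformly random splitting variables.

## Appendix: Proofs

### A.1 Sufficiency

**Proof of Lemma 3.** Let $\Omega$ be the event that every rectangle has empirical frequency within $s^{-1/3}$ of its probability, both in the whole subsample and among the prediction points. The Vapnik–Chervonenkis inequality gives $\mathbb P(\Omega^c)\le Cs^{2d}e^{-cs^{1/3}}$.

Let $t_0=\lfloor\log s/(4\log(1/\gamma))\rfloor$. By (B), a node of depth at most $t_0$ has empirical frequency at least $s^{-1/4}$, in the sample to which (B) refers. On $\Omega$, its probability is within a factor $2$ of that frequency. It also holds more than $k$ prediction points, so it is not a leaf.

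On $\Omega$, each of the first $t_0$ splits toward $x$ therefore removes at least a fraction $\gamma'=\gamma\inf f/(4\sup f)$ of the side that it cuts. Let $m_j$ count the splits on variable $j$ among them. Applying (A) successively gives
$$\mathbb E\big[(1-\gamma')^{m_j};\ L(x)\text{ has depth at least }t_0\big]\le(1-\pi\gamma')^{t_0}\le Cs^{-c}.$$
Summing over $j$ proves the lemma. ∎

**Proof of Lemma 4.** If $X_1=z$ and $S_1>0$, the rectangle spanned by $x$ and $z$ contains at most $k-1$ other prediction points. Given $\omega$, this count is binomial, with at least $s/2-1$ trials and success probability at least $c\prod_j|z_j-x_j|$. Hence
$$p(z)\le C\exp\Big(-cs\prod_j|z_j-x_j|\Big).$$

For $t\ge1$, let $H_t=\{z:s\prod_j|z_j-x_j|\le t\}$. A product of $d$ independent standard uniform variables is at most $u\le 1$ with probability $u\sum_{i<d}\log^i(1/u)/i!$. It follows that $P(H_t)\le Ct(\log s)^{d-1}/s$, and so
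$$s\int_{H_t^c}p\,dP\le C(\log s)^{d-1}\sum_{i\ge0}(t+i+1)e^{-c(t+i)}\le C(\log s)^{d-1}e^{-ct/2}.$$
Take $t$ to be a large constant if $d=1$, and a large multiple of $\log\log s$ if $d\ge2$. The right side is then at most $1/2$. Thus $\int_{H_t}p\,dP\ge1/(2s)$, while $P(H_t)\le C\Lambda(s)/s$. By Cauchy–Schwarz,
$$\int p^2dP\ge\frac1{4s^2P(H_t)}\ge\frac c{s\Lambda(s)} .\qquad∎$$

**Proof of Theorem 5.** Write
$$T=\mu(x)+\sum_iS_i\varepsilon_i+T',\qquad T'=\sum_iS_i\big(\mu(X_i)-\mu(x)\big).\tag{3}$$
Since $|T'|\le C\operatorname{diam}L(x)$, Lemma 3 gives $\mathbb E(T')^2\le Cs^{-c}$.

By honesty, $S_i$ is a function of $\omega$, the features, and the labels other than $Y_i$. Therefore $\mathbb E[S_1\varepsilon_1\mid Z_1]=p(X_1)\varepsilon_1$, and $\mathbb E[S_i\varepsilon_i\mid Z_1]=0$ for $i\ne1$. This proves the bias bound and the formula for $g$, with $h=\mathbb E[T'\mid Z_1]-\mathbb ET'$. The function $h$ is bounded. Projection reduces variance, so $s\mathbb Eh^2\le\operatorname{Var}(T')\le Cs^{-c}$.

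Let $O$ be a neighborhood of $x$ on which the conditional variance is bounded below. Lemma 3 and Markov's inequality give $s\int_{O^c}p\,dP\le Cs^{-c}$. By Lemma 4, both $\int_{O^c}p^2dP$ and $\mathbb Eh^2$ are $o(\int p^2dP)$. Hence $\zeta\asymp\int p^2dP$.

Since $p$ and $h$ are bounded, $\mathbb E|g|^q\le C(\int p^2dP+\mathbb Eh^2)\le C\zeta$. Finally, Jensen's inequality and honesty give $\mathbb E|T|^q\le\sum_i\mathbb E[S_i|Y_i|^q]\le C$. ∎

**Proof of Lemma 6.** The ANOVA decomposition writes $\bar T-\mathbb E\bar T=\sum_{I\ne\emptyset}t_{|I|}(Z_I)$, summed over $I\subseteq\{1,\dots,s\}$. Each $t_j$ is symmetric and has mean zero in each argument, so the terms are orthogonal. Also $t_1=g$.

Put $V_j=\binom sj\mathbb Et_j^2$, so that $\sum_jV_j=\tau^2$, and put $\alpha_j=\binom sj/\binom nj\le\alpha^j$. Averaging over subsamples gives
$$\hat y_n-\mathbb E\hat y_n=\sum_{j=1}^s\alpha_j\sum_{I\subseteq\{1,\dots,n\},\ |I|=j}t_j(Z_I).$$
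The $j$th term has variance $\alpha_jV_j$, which proves the first assertions. If $\alpha\le1/2$, then $j\alpha^j\le2\alpha^2$ for $j\ge2$. Hence
$$\sum_i\mathbb E(\Delta-\Delta_i)^2=\sum_{j\ge2}j\alpha_jV_j\le2\alpha^2\tau^2 .$$

Let $\Gamma_i=\operatorname{Cov}_*(T,N_i^*)$. For $|I|=j$, the coefficient of $t_j(Z_I)$ in $\Gamma_i$ is
$$\alpha_j(1-\alpha)\quad\text{if }i\in I,\qquad\qquad-\alpha_j(1-\alpha)\frac j{n-j}\quad\text{if }i\notin I .$$
The terms of order $j\ge2$ thus contribute
$$\alpha_jV_j(1-\alpha)^2\frac{jn}{n-j}\le j\alpha^jV_j\le2\alpha^2V_j$$
to $\sum_i\mathbb E(\Gamma_i-\alpha g(Z_i))^2$. The terms of order one contribute
$$n\alpha^4\zeta+\alpha^2(1-\alpha)^2\frac n{n-1}\zeta\le2\alpha^2V_1 .$$
The total is at most $2\alpha^2\tau^2$. The reverse triangle inequality in $\mathbb R^n$ gives the last assertion. ∎

**Proof of Theorem 1(i) and the upper bound in Theorem 2.** We may assume $\alpha\le\rho_n\le1/2$. Theorem 5 and Lemmas 4 and 6 give
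$$\tau\le C,\qquad n\zeta\ge c/\rho_n,\qquad\sigma_n^2=\alpha^2n\zeta\,(1+O(\rho_n)),\qquad\sigma_n^2\le C\alpha .\tag{4}$$
Together with the bias bound, this proves consistency and $\sigma_n\to0$.

Let $\xi_i=g(Z_i)/\sqrt{n\zeta}$ and $W=\sum_i\xi_i$. For $2\le r\le q$, Theorem 5 gives $\sum_i\mathbb E|\xi_i|^r\le C\rho_n^{r/2-1}$.

We use the following form of Theorem 2.1 of Chen and Shao (2007). Let the $\xi_i$ be centered functions of independent variables $Z_i$, with total variance one. Let $\Delta'$ be a function of all the $Z_i$, and let $\Delta_i'$ be a function of all but $Z_i$. For $2<r\le3$, the Kolmogorov distance from $W+\Delta'$ to $\mathcal N(0,1)$ is at most
$$6.1\sum_i\mathbb E|\xi_i|^r+\mathbb E|W\Delta'|+\sum_i\mathbb E|\xi_i(\Delta'-\Delta_i')| .$$
Take $\Delta'=\Delta/(\alpha\sqrt{n\zeta})$, $\Delta'_i=\Delta_i/(\alpha\sqrt{n\zeta})$ and $r=\min(q,3)$. By Cauchy–Schwarz and Lemma 6, the last two terms are at most $C\sqrt{\rho_n}$. By (4), changing the scale to $\sigma_n$ costs $O(\rho_n)$. Hence
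$$\mathrm{Kol}_n\le C\rho_n^{\min(q,3)/2-1}.$$

The inequality of von Bahr and Esseen (1965) states that $\mathbb E|\sum_i\upsilon_i|^r\le2\sum_i\mathbb E|\upsilon_i|^r$ for independent centered $\upsilon_i$ and $1\le r\le2$. With $r=q/2$ it gives $\mathbb E|\sum_i\xi_i^2-1|\le C\rho_n^{1-2/q}$. By Lemma 6, the $L^2$ distance between $\widehat V_{IJ}^{1/2}/(\alpha\sqrt{n\zeta})$ and $(\sum_i\xi_i^2)^{1/2}$ is at most $C\sqrt{\rho_n}$. Squaring and using (4), we obtain
$$\mathbb E\big|\widehat V_{IJ}/\sigma_n^2-1\big|\le C\rho_n^{1-2/q}.$$
Both bounds tend to zero with $\rho_n$, and both equal $C\sqrt{\rho_n}$ when $q=4$. ∎

### A.2 The Construction

**Proof of Lemma 7.** (a) The lag $G_j(t)=t\nu_j-\kappa_j(t)$ satisfies Lindley's queueing recursion
$$G_j(t)=\max\big\{0,\ G_j(t-1)+\nu_j-\mathbf 1\{J_t=j\}\big\}.$$
So $G_j(t_*)$ is the largest partial sum of the increments $\nu_j-\mathbf 1\{J_t=j\}$, read backward from $t_*$, with the empty sum included. These increments are independent, and
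$$\mathbb E\,2^{\theta(\nu_j-\mathbf 1\{J_t=j\})}\le2^{1/(2d)}\Big(1-\frac1{2d}\Big)\le1 .$$
The maximal inequality for nonnegative supermartingales gives $\mathbb P(G_j(t_*)\ge r)\le2^{-\theta r}$. A union bound over $j$ proves the tail estimate.

If $G_a<\min_ja_j-1$, then $\kappa_j(t_*)>1$ for every $j$, so every variable has been drawn at least twice. The final planned cell is then $\prod_j[0,2^{-\kappa_j(t_*)}]\subseteq2^{G_a}B_a$.

(b) Condition on $(J_t)$. The planned cell after $t$ steps contains $\prod_j[0,2^{-t\nu_j}]$, whose volume is
$$2^{(t_*-t)\sum_j\nu_j}|B_a|\ge c(1+t_*-t)\,\lambda/s.$$
Each of its two planned children thus has expected count at least $c\lambda(1+t_*-t)$.

If both counts are within a factor $2$ of their expectations, each child has at least one point and at least a fraction $\gamma$ of the points. By Chernoff's inequality, this fails with probability at most $Ce^{-c\lambda(1+t_*-t)}$. Fixing $X_1$ changes a count by at most one, and so affects only the constants. Summing over $t$ completes the proof. ∎

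**Proof of Lemma 8.** (a) Use the coordinates $w_j=2^{a_j}z_j$. Suppose the selected point $w\in[0,2^{R+1}]^d$ is not an anchor. Then $w\notin D$.

If $\max_iw_i\le2$, this implies $\min_iw_i>\eta$, so the rectangle $[0,w]$ contains $A_0$. Otherwise $2^r<w_j=\max_iw_i\le2^{r+1}$ for some $j$ and some $1\le r\le R$. Then $\min_iw_i>\eta2^{-dr}$, so $[0,w]$ contains $A_{r,j}$. In both cases the leaf contains a second point, a contradiction.

(b) With $(s)_m=s(s-1)\cdots(s-m+1)$,
$$\mathbb P(E_a)=(s)_m\,\big(1-P(D^a)\big)^{s-m}\prod_{A\in\mathcal B}P(A^a).\tag{5}$$
By (1), this is at least $\exp(-C\eta K-C_\eta R^2)$, where $C$ does not depend on $\eta$. Fix $\eta$ with $C\eta\le1/4$. Since $R^2=o(K)$, we obtain $\mathbb P(E_a)\ge e^{-K/2}=(\log s)^{-1/2}$.

(c) The coordinates of $a$ and $a'$ have the same sum, so $a_j'-a_j>K/d$ for some $j$. In the coordinates of part (a), $D^{a'}$ lies in the slab $\{w_j\le2^{R+1-K/d}\}$. All coordinates of all points of the boxes in $\mathcal B$ exceed $\eta2^{-dR-1}$. Since $R=O(\log K)$, the slab misses these boxes. The same inclusion gives
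$$sP(D^a\cap D^{a'})\le CK\,2^{d(R+1)-K/d}\le Ce^{-cK}.\tag{6}$$

(d) If $a$ and $a'$ are far apart, part (c) gives
$$\mathbb P(E_a\cap E_{a'})=(s)_{2m}\big(1-P(D^a\cup D^{a'})\big)^{s-2m}\prod_{A\in\mathcal B}P(A^a)P(A^{a'}).$$
We have $(s)_{2m}\le(s)_m^2$ and
$$1-P(D^a\cup D^{a'})\le\big(1-P(D^a)\big)\big(1-P(D^{a'})\big)\big(1+2P(D^a\cap D^{a'})\big).$$
Using (5) and (6),
$$\frac{\mathbb P(E_a\cap E_{a'})}{\mathbb P(E_a)\mathbb P(E_{a'})}\le\exp\Big(2sP(D^a\cap D^{a'})+\frac{CmK}s\Big)\le1+Ce^{-cK}.$$
For the remaining pairs, this ratio is at most $\sqrt{\log s}$ by (b). Those pairs form a fraction at most $(2K+1)^d/|\mathcal A|\le CK^d/\log s$ of all pairs. Hence $\operatorname{Var}(U)\le Ce^{-cK}$. Since $\mathbb EU=1$, Chebyshev's inequality gives the claim. ∎

**Proof of Theorem 9.** Partition the probability space into three events.

* $F_0$: for some $a\in\mathcal A$, the plan fails or $G_a\ge\min_ja_j-1$. Here all plans use the same sequence $(J_t)$.
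* $F_1$: $F_0$ does not occur, $U\ge1/2$, and the selected point is an anchor of the chosen target.
* $F_2$: neither of these occurs.

Lemma 7 and the choice of $C_0$ give
$$\mathbb P(F_0)\le C|\mathcal A|\big((\log s)^{-2d}+s^{-c}\big)\le C/\Lambda(s).$$
By Lemma 8(a), $F_2$ requires either $U<1/2$ or $G_a>R+1$ for the chosen target. That target is independent of $(J_t)$, so
$$\mathbb P(F_2)\le Ce^{-cK}+d\,2^{-\theta R}\le CK^{-3}.\tag{7}$$

The selected point has density $sp^0$ with respect to $P$. Write $sp^0=\varphi_0+\varphi_1+\varphi_2$, where $\varphi_i$ is the density of its law restricted to $F_i$. It suffices to show that $\int\varphi_i^2\,dP\le Cs/\Lambda(s)$ for each $i$. Norms below are taken with respect to $P$.

*The event $F_0$.* Since $\varphi_0\le s$, we have $\int\varphi_0^2\,dP\le s\,\mathbb P(F_0)\le Cs/\Lambda(s)$.

*The event $F_1$.* When $U\ge1/2$, the target $a$ is drawn with probability at most
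$$\frac{2\cdot\mathbf 1(E_a)}{|\mathcal A|\,\mathbb P(E_a)}.\tag{8}$$
Given $E_a$, the anchor in $A^a$ has law $P(\cdot\mid A^a)$. Outside $F_0$, it can be selected only if $G_a\ge r(A)-1$, and this event is independent of the data. By Lemma 7(a),
$$\varphi_1\le\frac C{|\mathcal A|}\sum_{A\in\mathcal B}2^{-\theta r(A)}\sum_{a\in\mathcal A}\frac{\mathbf 1_{A^a}}{P(A^a)} .$$
Every side of a box $A\in\mathcal B$ has the form $(b/2,b]$, and the targets are integer vectors. So for fixed $A$ the sets $A^a$ are disjoint. By (1) and Minkowski's inequality,
$$\|\varphi_1\|_2\le\frac C{|\mathcal A|}\sum_{r\ge0}2^{-\theta r}\Big(\frac{|\mathcal A|\,2^{d^2r}s}K\Big)^{1/2}\le C\Big(\frac s{\Lambda(s)}\Big)^{1/2}.$$

*The event $F_2$.* Here the selected point lies in $2^{G_a}B_a$, where $a$ is the chosen target. If $U<1/2$, each target is drawn with probability $1/|\mathcal A|$, and we bound the selection by summing over all sample points in that box. These points have mean measure $sP$.

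If $U\ge1/2$, we use (8) and sum over the points that are not anchors. Given $E_a$, they are $s-m$ independent draws from $P$ conditioned to avoid $D^a$, so their mean measure is at most $2sP$. Combining the two cases,
$$\varphi_2(z)\le\frac{5s}{|\mathcal A|}\sum_a\mathbb P\big(z\in2^{G_a}B_a\big)\le\frac{Cs}{|\mathcal A|}\sum_{r\ge1}2^{-\theta r}\sum_a\mathbf 1\{z\in2^rB_a\}.\tag{9}$$

Since $|B_a\cap B_{a'}|=2^{-\ell-\|a-a'\|_1/2}$, we have
$$|B_a\cap B_{a'}\cap B_{a''}|\le2^{-\ell}\,2^{-(\|a-a'\|_1+\|a-a''\|_1)/4}.$$
Summing over triples gives
$$\Big\|\sum_a\mathbf 1_{2^rB_a}\Big\|_3^3\le C\,2^{dr}|\mathcal A|\,K/s .$$
Minkowski's inequality applied to (9) now yields $\int\varphi_2^3\,dP\le Cs^2K/|\mathcal A|^2$. By Cauchy–Schwarz and (7),
$$\int\varphi_2^2\,dP\le\mathbb P(F_2)^{1/2}\Big(\int\varphi_2^3\,dP\Big)^{1/2}\le\frac{Cs}{K|\mathcal A|}\le\frac{Cs}{\Lambda(s)} .$$
This proves the first assertion.

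For the second, each run lies in its own event $F_1$ with probability tending to one. Given the data, no target has probability above $2\sqrt{\log s}/|\mathcal A|$. The two targets are therefore far apart with probability at least $1-CK^d/\sqrt{\log s}$. By Lemma 8(c), targets that are far apart have no anchor in common. ∎

**Proof of Lemma 10.** Condition on $X_1=z\in Q$, so that the tree uses the target (2). Since $1\le\lambda\le s^{1/(2d^2)}$, this is a valid target, and $\log_2\lambda<a_1-1$. By Lemma 7, $L(0)\subseteq\lambda B_a$ with probability at least $1-Ce^{-c\lambda}-d\lambda^{-\theta}$.

We have $\delta\le C(\beta/s)^{1/d}$. The expected number of other points in $\lambda B_a$ that have some coordinate at most $\delta$ is thus bounded by
$$Cs\,\delta\,\big(\lambda(\lambda/s)^{1/d}\big)^{d-1}\le C\beta^{1/d}\lambda^d=C\beta^{1/(2d)} .$$
Suppose there is no such point and $L(0)\subseteq\lambda B_a$. If the leaf contained any other point, it would contain all of $Q$, including $X_1$. So $X_1$ is selected. For small $\beta_0$, this shows that $p\ge1/2$ on $Q$.

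For $z\notin Q$ we have $p(z)\le p^0(z)+p'(z)$, where
$$p'(z)=\mathbb P\big(S_1=1\text{ and some }X_i\in Q\ \big|\ X_1=z\big).$$
A union bound gives both $p'\le\beta$ and $s\int_{Q^c}p'\,dP\le\beta$. Hence $\int_{Q^c}(p')^2dP\le\beta^2/s$, and Theorem 9 gives the second claim.

The weights $\bar S_i=\mathbb E_\omega S_i$ depend only on the features. By (3),
$$\mathbb E(\bar T-\mu(x))^2\le C\,\mathbb E\sum_i\bar S_i^2+Cs^{-c}.$$
The expectation on the right is the probability that two independent runs on the same subsample select the same point. By Theorem 9, it is at most $\beta+o(1)$. ∎

### A.3 Necessity

For values of $s$ at which no construction is specified below, use median splits along uniformly drawn variables. Throughout, Theorem 5 and Jensen's inequality give $\mathbb E|\hat y_n|^q\le C$. Consequently,
$$\hat y_n-u_n\to_p0\text{ for some deterministic }u_n\quad\Longrightarrow\quad\sigma_n\to0,\tag{10}$$
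and the same implication holds along subsequences.

**Proof of Theorem 1(iii).** For $d=1$ we have $\sigma_n^2\ge\alpha^2n\zeta\ge c\alpha=c\rho_n$. If $\rho_n\not\to0$, then (10) rules out consistency. ∎

**Proof of Theorem 1(ii).** We use the normal convergence criterion (Kallenberg, 2002, Theorem 5.15). Consider a triangular array with independent entries in each row and $\max_i\mathbb P(|\xi_{ni}|>t)\to0$ for all $t>0$. If its row sums converge in law to a normal variable or to a constant, then $\sum_i\mathbb P(|\xi_{ni}|>t)\to0$ for all $t>0$.

*Case 1: $s/n\to0$.* Pass to a subsequence along which $\rho_n\ge c_0>0$ and $s(n)$ is strictly increasing. Use $T^\beta$ with $\beta=\alpha$. This is allowed for large $n$, since $c_0/\Lambda(s)\le\alpha\to0$. Then $nP(Q)=1$.

Put $\xi_i=p(X_i)\varepsilon_i$. By Lemma 10 and Theorem 5,
$$n\mathbb E\xi_1^2\le C\big(1+\rho_n^{-1}+\alpha\big)=O(1),\qquad n\mathbb Eh^2\le Cs^{-c}/\alpha\to0,\qquad\tau\to0 .$$
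Lemma 6 therefore gives
$$\frac{\hat y_n-\mathbb E\hat y_n}\alpha=\sum_{i\le n}\xi_i+o_p(1),\qquad\frac{\widehat V_{IJ}}{\alpha^2}=\sum_{i\le n}\xi_i^2+o_p(1),\tag{11}$$
and both sums are tight.

On $Q$ we have $p\ge1/2$, the conditional variance is bounded below, and the conditional $q$th moment is bounded above. The Paley–Zygmund inequality then gives
$$n\,\mathbb P(|\xi_1|>c)\ge c.\tag{12}$$

Suppose $(\hat y_n-u_n)/b_n\Rightarrow\mathcal N(0,1)$. By (11), tightness and convergence of types, $\sum_i\xi_i$ converges along a further subsequence to a normal variable or a constant. By the criterion, this contradicts (12).

Suppose instead that $\widehat V_{IJ}/b_n^2\to_p1$. Then $b_n/\alpha$ is bounded, so $\sum_i\xi_i^2$ converges to a constant along a further subsequence. The criterion, applied to the array $(\xi_i^2)$, again contradicts (12).

*Case 2: $s/n\not\to0$.* Pass to a subsequence along which $\alpha\ge\alpha_0>0$, and use $T^{\beta_0}$. By Lemma 10 and Theorem 5, $\zeta\ge c/s$. So $\sigma_n^2\ge\alpha^2n\zeta$ is bounded away from zero.

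The probability that no training point lies in $Q$ is $(1-\beta_0/s)^n\ge e^{-2\beta_0/\alpha_0}$. On this event, $\hat y_n$ equals the prediction of the forest built from $T^0$. That forest converges to $\mu(x)$ in $L^2$, by Lemma 10 and Jensen's inequality. Thus $\hat y_n$ falls in deterministic intervals of vanishing length with probability bounded away from zero.

A standard normal limit for $(\hat y_n-u_n)/b_n$ would therefore force $b_n\to0$. Then $\hat y_n-u_n\to_p0$, and (10) contradicts the lower bound on $\sigma_n$. ∎

**Proof of the lower bound in Theorem 2.** Use $T^\beta$ with $\beta=1/\Lambda(s)$. Lemma 10 gives
$$\int p^2dP\asymp\int p^3dP\asymp\frac1{s\Lambda(s)},\qquad\tau\to0 .$$
Since $\mu$ is constant, $g(Z_i)=p(X_i)\varepsilon_i$, and $n\zeta\asymp1/\rho_n$. Let $\xi_i=g(Z_i)/\sqrt{n\zeta}$, $W=\sum_i\xi_i$ and $\varkappa_n=n\mathbb E\xi_1^3$. Then $|\xi_i|\le C\sqrt{\rho_n}$ and $|\varkappa_n|\asymp\sqrt{\rho_n}$. Taylor expansion gives, uniformly for $0\le t\le1$,
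$$\mathbb Ee^{itW}=\exp\big(-t^2/2-i\varkappa_nt^3/6+O(\rho_n)\big).$$

Let $W'=(\hat y_n-\mathbb E\hat y_n)/\sigma_n$. By Lemma 6 and (4), $\mathbb E|W'-W|\le C(\tau\sqrt{\rho_n}+\rho_n)=o(\sqrt{\rho_n})$. Hence, uniformly for $0\le t\le1$,
$$\mathbb E\sin(tW')=-\frac{\varkappa_nt^3}6e^{-t^2/2}+o(\sqrt{\rho_n}).$$

Fix a smooth, nonzero function $\chi\ge0$ with compact support in $(0,1)$, and set $\psi(y)=\int\chi(t)\sin(ty)\,dt$. The last display gives $|\mathbb E\psi(W')|\ge c\sqrt{\rho_n}$ for large $n$. The function $\psi$ is an odd Schwartz function, so it has mean zero under $\mathcal N(0,1)$. Integration by parts then gives $|\mathbb E\psi(W')|\le\mathrm{Kol}_n\int|\psi'|$. Therefore $\mathrm{Kol}_n\ge c\sqrt{\rho_n}$. ∎
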